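\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathsf S}
\newcommand{\Xt}{\widetilde X}
\renewcommand{\refname}{\normalsize\centerline{REFERENCES}}

\begin{document}

\begin{center}
{\large\bf Beauville's Calabi--Yau threefold via diagonal quadrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

This note gives a short proof of Beauville's theorem \cite{B}, which provides a
Calabi--Yau threefold with the quaternion group of order $8$ as fundamental
group. The point is that his family contains smooth intersections of
\emph{diagonal} quadrics. Every point of such a variety has at least five
nonzero coordinates, and this gives both freeness and smoothness. That last step
is familiar for the group $(\mathbf Z_2)^3$; the relation with earlier work is
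discussed in \S 2.

\subsection*{1. The diagonal example}

We work over $\mathbf C$. Write $H=\{\pm1,\pm i,\pm j,\pm k\}$ for the quaternion
group and $K=H/\{\pm1\}\cong\mathbf Z_2\times\mathbf Z_2$ for its
abelianization. The two groups have the same set $\widehat H$ of four characters,
all with values $\pm1$. Let $V$ be the regular representation of $H$, with basis
$(e_h)_{h\in H}$ and action $s\cdot e_h=e_{sh}$. We view $V$ as the space of
linear forms on $\PP(V)=\PP^7$. For $\chi\in\widehat H$, put
\[
(\Sy^2V)_\chi=\{Q\in\Sy^2V \mid s\cdot Q=\chi(s)\,Q\ \text{ for all } s\in H\}.
\]

\noindent{\bf Theorem} (Beauville).--- {\it Let $(Q_\chi)$ be a general element
of $\mathcal Q=\bigoplus_{\chi\in\widehat H}(\Sy^2V)_\chi$. Then the four
quadrics $Q_\chi=0$ cut out a smooth threefold $\Xt\subset\PP(V)$, the action of
$H$ on $\Xt$ is free, and $X=\Xt/H$ is a Calabi--Yau threefold with fundamental
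group $H$.}
\medskip

The assertion about $X$ is deduced from the first two as in \cite{B}. A smooth
complete intersection $\Xt$ of four quadrics in $\PP^7$ is connected and simply
connected, with $h^1(\OO_{\Xt})=h^2(\OO_{\Xt})=0$ (Lefschetz), and its canonical
bundle is trivial (adjunction). If $H$ acts freely, $X$ is therefore smooth and
projective, with $\pi_1(X)=H$, $h^1(\OO_X)=h^2(\OO_X)=0$ and
$\chi(\OO_X)=\frac18\chi(\OO_{\Xt})=0$. Hence $h^0(\Omega^3_X)=h^3(\OO_X)=1$. A
nonzero holomorphic $3$-form on $X$ has no zeros, because it has none on $\Xt$.
So $X$ is Calabi--Yau.

For the first two assertions, \emph{one example is enough}. Consider the pairs
$((Q_\chi),p)$ in $\mathcal Q\times\PP(V)$ such that the $Q_\chi$ vanish at $p$,
and either their Jacobian matrix at $p$ has rank $<4$, or $p$ is fixed by some
$s\neq1$ in $H$. These pairs form a closed set. Since $\PP(V)$ is projective, its
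image in the vector space $\mathcal Q$ is closed, and we only have to find a
point outside that image.
\medskip

As coordinates on $\PP(V)$ we take
\[
x_g=e_g+e_{-g},\qquad y_g=e_g-e_{-g}\qquad (g=1,i,j,k),
\]
so that $-1\in H$ acts by $(x;y)\mapsto(x;-y)$. The squares $x_g^2$ and $y_g^2$
do not change when $g$ is replaced by $-g$. They are thus indexed by $K$, and
$s\cdot x_g^2=x_{sg}^2$, $s\cdot y_g^2=y_{sg}^2$ for $s\in H$. Given four complex
numbers $(a_1,a_i,a_j,a_k)=(a,b,c,d)$, set
\begin{equation}\label{q}
q_g=y_g^2-\sum_{u\in K}a_u\,x_{gu}^2\qquad(g\in K).
\end{equation}
Then $s\cdot q_g=q_{sg}$, so $Q_\chi:=\sum_{g\in K}\chi(g)\,q_g$ belongs to
$(\Sy^2V)_\chi$. This will be our example. The character table of $K$ is
invertible, so we may use the $q_g$ in place of the $Q_\chi$. Their coefficient
matrix with respect to the eight squares is $M=(-A\mid I_4)$, where
\[
A=\begin{pmatrix}a&b&c&d\\ b&a&d&c\\ c&d&a&b\\ d&c&b&a\end{pmatrix}.
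\]

\emph{Every minor of $A$ is a nonzero polynomial in $a,b,c,d$.} We argue by
induction on the size, the empty minor being $1$. Let $B$ be a square submatrix,
and pick a letter which occurs in $B$, say $m\geq1$ times. Its occurrences lie in
$m$ distinct rows and $m$ distinct columns. The coefficient of its $m$-th power
in $\det B$ is therefore, up to sign, the minor obtained by deleting these rows
and columns from $B$. This is nonzero by induction.

Choose $a,b,c,d$ so that no minor of $A$ vanishes. Each $4\times4$ minor of $M$
is a minor of $A$ up to sign, so any four columns of $M$ are linearly
independent. Now let $p\in\PP(V)$ be a common zero of the $q_g$. The squares of
its coordinates are the coefficients of a nontrivial linear relation among the
columns of $M$. Consequently \emph{$p$ has at least five nonzero coordinates.}

A fixed point of $-1$ satisfies $x=0$ or $y=0$, so $-1$ does not fix $p$. Since
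$-1$ is a power of every $s\neq1$ in $H$, no such $s$ fixes $p$.

The Jacobian matrix of the $q_g$ at $p$ is obtained from $M$ by multiplying each
column by twice the corresponding coordinate of $p$. Any four nonzero coordinates
give four independent columns, so the rank is $4$. This proves the
theorem.\hfill$\blacksquare$

\subsection*{2. Some remarks}

The proof in \cite{B} splits $V$ into irreducible representations and writes out
the general element of $\mathcal Q$, with its $20$ coefficients. Freeness comes
from an elimination on each of the two eigenspaces of $-1$. Smoothness comes from
a Bertini-type argument away from the base loci of the systems $(\Sy^2V)_\chi$,
together with a Jacobian computation along these loci. Here the count of nonzero
coordinates replaces all four steps. The later accounts known to me, such as
\cite[\S2]{H}, refer to \cite{B} for the proof.

Two ingredients of that count are borrowed. The use of diagonal quadrics with
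independent columns is standard for $(\mathbf Z_2)^3$ acting by sign changes; see
\cite[Proposition 3.1]{W}, and the introduction of that paper for the history of
the example. In that case the group imposes no condition on $M$, and a
Vandermonde matrix will do. The induction on minors comes from Arsovski's proof
of Snevily's conjecture \cite{A}, in the form given in \cite[Lemma 4]{HKK}. What
I have not seen elsewhere is the observation that Beauville's family has the
diagonal members \eqref{q}, and that the symmetry imposed by $H$ forces no minor
to vanish. Intersections of diagonal quadrics with non-diagonal group actions do
appear in \cite[\S\S6--7]{H} and \cite{FS}, and special members of Beauville's
family appear in \cite{BH}, but those threefolds have nodes.
\medskip

For a numerical example, with equations and action defined over $\mathbf Q$, one
can take $(a,b,c,d)=(1,2,3,5)$. Indeed, up to sign and a permutation of the
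letters, the $2\times2$ minors of $A$ are $a^2-b^2$ and $ab-cd$, and none of them
vanishes. The characters of $K$ are eigenvectors of $A$, with eigenvalues
$11,-5,-3,1$. So $A$ is invertible, and the entries of $A^{-1}$ have the form
$\frac14(\frac1{11}\pm\frac15\pm\frac13\pm1)$. These are nonzero, hence so are
the $3\times3$ minors.
\medskip

Finally, the construction works for a generalized quaternion group $G$ of order
$2n$, where $n\geq4$ is a power of $2$. Such a group has a unique involution
$-1$, which is central and is a power of every nontrivial element. With
$K=G/\{\pm1\}$, formula \eqref{q} defines $n$ quadrics in $\PP^{2n-1}$ permuted
by $G$. No letter is repeated in a row or a column of
$A=(a_{g^{-1}h})_{g,h\in K}$, so for general $(a_u)$ every common zero has at
least $n+1$ nonzero coordinates. We obtain as before a smooth complete
intersection, with trivial canonical bundle and a free action of $G$. Its
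dimension $n-1$ is odd, so $\chi(\OO)=0$ and the argument following the statement
of the theorem applies. The quotient is a Calabi--Yau manifold of dimension $n-1$
with fundamental group $G$.

\end{document}
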